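\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks[1]

\title[A conjecture of Guo, Jouhet and Zeng]
{A disproof of a conjecture of Guo, Jouhet and Zeng
on alternating binomial sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Lucas-type supercongruence for the alternating sums of powers of
binomial coefficients, and apply it to three greatest common divisor formulas
conjectured by Guo, Jouhet and Zeng in 2007. The second formula turns out to be
false for almost all $n$, while the third is true. We prove the $3$-adic part of
the first formula and reduce the rest of it to a finite condition on each prime
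$p\equiv1\pmod 3$.
\end{abstract}

\maketitle

\section{Introduction}
Throughout, $v_p$ is the $p$-adic valuation, $H_k=1+\frac12+\cdots+\frac1k$, and
$(a)_k=a(a+1)\cdots(a+k-1)$. For positive integers $n$ and $r$, put
$$
S_r(n)=\sum_{k=-n}^{n}(-1)^k\binom{2n}{n+k}^r.
$$
The summations of Kummer and Dixon give $S_2(n)=\binom{2n}{n}$ and
$S_3(n)=(3n)!/n!^3$, and de Bruijn \cite{Bruijn} showed that there is no such
evaluation for $r\geqslant4$. Nevertheless, Calkin \cite{Calkin} proved that
$\binom{2n}{n}$ divides $S_r(n)$ for every $r$.

Guo, Jouhet and Zeng \cite{GJZ} extended Calkin's theorem and posed four
conjectures. The first three were confirmed by Cao and Pan \cite{CP}. One of them
says that $S_m(n),S_{m+1}(n),\ldots$ have greatest common divisor
$\binom{2n}{n}$. The fourth conjecture, which to our knowledge has remained open,
concerns the integers
$$
G_j(n)=\binom{2n}{n}^{-1}
\gcd\bigl(S_{3+j}(n),S_{6+j}(n),S_{9+j}(n),\ldots\bigr)\qquad(j=0,1,2).
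$$
It asserts \cite[Conjecture 5.4]{GJZ} that
\begin{equation}\label{eq:gjz}
G_0(n)=3^{\alpha(n)},\qquad G_1(n)=7^{\beta(n)}13^{\gamma(n)},\qquad G_2(n)=1.
\end{equation}
The exponents are read off from the digits of $n$, written with the most
significant digit first:
\begin{itemize}
\item $\alpha(n)$ counts the maximal blocks of nonzero digits in base $3$ that
contain a $2$;
\item $\beta(n)$ counts the $1$'s in base $7$ that are not immediately followed
by $4$, $5$ or $6$;
\item $\gamma(n)$ counts the $1$'s in base $13$ that are followed by a possibly
empty string of $6$'s and then by one of $7,\ldots,12$.
\end{itemize}

Our first result determines $S_r(n)/\binom{2n}{n}$ modulo any odd prime $p$. Write
$n=\sum n_ip^i$ and $2n=\sum m_ip^i$ in base $p$, and let $\eps_i\in\{0,1\}$ be the
carry into position $i$ in the addition $n+n$. Thus $\eps_0=0$ and
\begin{equation}\label{eq:carry}
2n_i+\eps_i=m_i+p\,\eps_{i+1},\qquad
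\lfloor 2n/p^i\rfloor=2\lfloor n/p^i\rfloor+\eps_i .
\end{equation}
We call $(\eps_{i+1},m_i)$ the \emph{type} of position $i$. For
$\delta\in\{0,1\}$ and $m\geqslant0$, define
\begin{equation}\label{eq:wr}
w_r(\delta,m)=\sum_{k=0}^{m}(-1)^k\binom mk^r c_k,
\end{equation}
where
$$
c_k=\begin{cases}
1,&\text{if $\delta=0$ and $m$ is even,}\\
m-2k,&\text{if $\delta=0$ and $m$ is odd,}\\
\frac r2(H_k-H_{m-k}),&\text{if $\delta=1$ and $m$ is odd,}\\
1+\frac r2(m-2k)(H_k-H_{m-k}),&\text{if $\delta=1$ and $m$ is even.}
\end{cases}
$$
These numbers are $p$-adic integers for $m<p$, and $w_r(\delta,0)=1$.

\begin{theorem}\label{thm:1}
Let $p$ be an odd prime, let $r\geqslant2$, and put $\kappa=v_p\binom{2n}{n}$. Then
\begin{equation}\label{eq:thm1}
S_r(n)\equiv(-1)^np^{\kappa}\prod_{i\geqslant0}w_r(\eps_{i+1},m_i)
\pmod{p^{\kappa+1}}.
\end{equation}
If $r\geqslant3$ and $z$ of the factors $w_r(\eps_{i+1},m_i)$ are divisible by $p$,
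then $p^{\kappa+z}$ divides $S_r(n)$.
\end{theorem}

The two assertions are analogues of theorems of Gessel \cite{Gessel} and Delaygue
\cite{Delaygue} on the Ap\'ery numbers. Here they hold on top of the factor
$p^\kappa$, which comes from cancellation between the summands.

For $n=74=[134]_7$, the congruence \eqref{eq:thm1} gives
$$
S_4(74)\equiv7^2\,w_4(0,3)\,w_4(1,0)\,w_4(1,1)=7^2\cdot624\equiv7^2\pmod{7^3}.
$$
Hence $7\nmid G_1(74)$, although $\beta(74)=1$. This reveals no more than a slip in
the definition of $\beta$, which overlooks carries passing through the digit $3$.
We therefore replace $\beta(n)$ by the number $\beta^*(n)$ of $1$'s in base $7$ that
receive no carry. Similarly, $\gamma(n)$ is the number of $1$'s in base $13$ that do
receive a carry.

Our second result shows that the conjecture is false even after this correction.
Let $\beta'(n)$ be the minimum, over $0\leqslant a\leqslant6$, of the number of
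occurrences of the word $[a,1,0]$ in the base $7$ expansion of $n$. Let $\gamma'(n)$
be the minimum, over $0\leqslant a\leqslant12$, of the number of occurrences of
$[a,1,7]$ in base $13$. Expansions are padded with leading zeros, and
``almost all'' refers to natural density.

\begin{theorem}\label{thm:2}
For every positive integer $n$,
\begin{equation}\label{eq:thm2}
G_1(n)\equiv0\pmod{7^{\beta^*(n)+\beta'(n)}\,13^{\gamma(n)+\gamma'(n)}}.
\end{equation}
In particular, for each fixed $k$, the number $G_1(n)$ is divisible by
$7^{\beta^*(n)+k}13^{\gamma(n)+k}$ for almost all $n$. On the other hand,
$v_{13}(G_1(n))=\gamma(n)$ whenever $2n<13^{12}$.
\end{theorem}

For example, $n=\sum_{a=0}^{12}(169a+20)13^{3a}$ has $\gamma(n)=13$ and
$\gamma'(n)=1$, so that $13^{14}$ divides $G_1(n)$. The last assertion of the
theorem explains why the $13$-adic failure cannot be seen in numerical experiments.

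Our third result deals with the other two formulas and the other primes. Given a
prime $p\equiv1\pmod3$, call an even integer $r$ with $0<r<p$ \emph{good} for $p$ if
none of the numbers
$$
w_r(0,m)\quad(0\leqslant m<p),\qquad w_r(1,m)\quad(0<m<p,\ m\text{ odd})
$$
is divisible by $p$.

\begin{theorem}\label{thm:3}
\textup{(i)} For every $n$ we have $G_2(n)=1$, $v_3(G_0(n))=\alpha(n)$ and
$v_3(G_1(n))=0$, and no prime $p\equiv2\pmod 3$ divides $G_0(n)G_1(n)$.

\textup{(ii)} Let $p\equiv1\pmod3$ be a prime and let $j\in\{0,1\}$. If some
$r\equiv j\pmod3$ is good for $p$, then $p\nmid G_j(n)$ for all $n$. Otherwise
$p\mid G_j(n)$ for almost all $n$.

\textup{(iii)} If a prime $p\ne3$ divides some $G_0(n)$, then $p\geqslant61$, and
$1+\frac13+\cdots+\frac1m\equiv0\pmod p$ for some odd $m<p$.
\end{theorem}

Theorem~\ref{thm:3} falls short of a complete proof of the first formula in
\eqref{eq:gjz}. The third formula is obtained by comparison with the exponent
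$r=2$, an idea due to Cao and Pan \cite{CP}.

The proofs remove one base $p$ digit at a time. Each digit contributes a
terminating well-poised sum whose parameters are perturbed by multiples of $p$,
and a reflection cancels every second term in the expansion of that sum.
Cancellation among symmetric $p$-adic perturbations is a familiar device for
supercongruences; see \cite{GLS,LR}. A digit-by-digit transfer of test functions is
also used by Zheng \cite{Zheng}, for an Ap\'ery-like sequence. The only results that
we use without proof are the evaluation of $S_2(n)$ and the classical theorems of
Legendre, Kummer, Lucas and Wolstenholme (see \cite{Granville}).

Sections~\ref{sec:1}--\ref{sec:3} contain the proofs of the three theorems. What
remains open is described in Section~\ref{sec:disc}.

\section{Proof of Theorem \ref{thm:1}}\label{sec:1}
Fix an odd prime $p$ and an integer $r\geqslant2$, and write $v=v_p$. Let $\T$ be
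the ring of power series in $\Z_p[[x]]$ whose coefficients tend to $0$. Its
elements can be evaluated on $\Z_p$, and it is stable under the substitutions
$x\mapsto ax+b$ with $a,b\in\Z_p$. For $N\geqslant0$ and $F\in\T$, set
$$
L_N(F)=\sum_{K=0}^{N}(-1)^K\binom NK^rF(N-2K).
$$
Replacing $K$ by $N-K$ gives
\begin{equation}\label{eq:sym}
L_N(F(-x))=(-1)^NL_N(F(x)).
\end{equation}
Put $\lambda(N)=L_N(x^{\eps})$, where $\eps\in\{0,1\}$ is the parity of $N$. Then
$S_r(n)=(-1)^n\lambda(2n)$.

We begin with a version of Jacobsthal's congruence (see \cite{Granville}) that takes
place in $\T$.

\begin{lemma}\label{lem:1}
For each $M\geqslant0$ there is an even series $\rho_M\in1+p^2\T$ such that
$$
\binom{pM}{pJ}=\binom MJ\rho_M(M-2J)\qquad(0\leqslant J\leqslant M).
$$
If $p\geqslant5$, then $\rho_M\in1+p^3\T$.
\end{lemma}

\begin{proof}
We have
$$
(pJ)!=p^JJ!\,(p-1)!^J\prod_{i=0}^{J-1}\prod_{a=1}^{p-1}\Bigl(1+\frac{pi}a\Bigr).
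$$
So $\binom{pM}{pJ}/\binom MJ$ lies in $1+p\Z_p$, and its $p$-adic logarithm is
\begin{equation}\label{eq:log}
\sum_{e\geqslant1}(-1)^{e-1}\frac{p^eh_e}{e}
\bigl(P_e(M)-P_e(J)-P_e(M-J)\bigr),
\end{equation}
where $h_e=\sum_{a=1}^{p-1}a^{-e}$ and $P_e$ is the polynomial with
$P_e(J)=\sum_{i=0}^{J-1}i^e$. After the substitution $J=(M-x)/2$, each term of
\eqref{eq:log} is an even polynomial in $x$.

For $e=1$ and $e=2$ the bracket equals $J(M-J)$ and $(M-1)J(M-J)$, respectively.
Also $P_3(J)=J^2(J-1)^2/4$. Since $p\mid h_1$, the first three terms lie in $p^2\T$.
For $p\geqslant5$ they lie in $p^3\T$, because then $p^2\mid h_1$ and $p\mid h_2$.

In general $P_e$ is integer-valued of degree $e+1$, so $(e+1)!\,P_e$ has integer
coefficients. The coefficients of the $e$-th term thus have valuation at least
$$
e-v(e)-v((e+1)!)\geqslant e/2-\log_3e .
$$
The left-hand side tends to infinity. It is at least $3$ for $e\geqslant11$ by this
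inequality, and for $4\leqslant e\leqslant10$ by inspection. We take $\rho_M$ to be
the exponential of \eqref{eq:log}.
\end{proof}

Now let $N=pM+m$ with $0\leqslant m<p$, and let $\eps$ and $\delta$ be the parities
of $N$ and $M$. Put $y=pM/2$ and, for $0\leqslant k\leqslant m$,
$$
\psi_k(X)=\left(\frac{(1+2y)_m}{(1+y-X/2)_k\,(1+y+X/2)_{m-k}}\right)^{r}
\in\Z_p[[X]].
$$
For $F\in\T$ define $a_j(F)\in\Z_p$ by
$$
\sum_{k=0}^m(-1)^k\psi_k(X)F(X+m-2k)=\sum_{j\geqslant0}a_j(F)X^j,
$$
and set
$$
w(N)=a_\delta(x^\eps),\qquad w^+(N)=a_{\delta+2}(x^\eps).
$$
If $p\mid N$, then $w(N)=1$. Modulo $p$ we have $\psi_k(0)\equiv\binom mk^r$ and
$\psi_k'(0)\equiv\frac r2(H_k-H_{m-k})\binom mk^r$. As
$\eps\equiv\delta+m\pmod2$, comparison with \eqref{eq:wr} shows that
\begin{equation}\label{eq:wmodp}
w(N)\equiv w_r(\delta,m)\pmod p.
\end{equation}

\begin{lemma}\label{lem:2}
For every $F\in\T$ there are $F_1,F_2\in\T$ such that
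\begin{equation}\label{eq:step}
L_N(F)=p^\delta a_\delta(F)\lambda(M)+p^{\delta+2}L_M(F_1)+(pM)^rL_{M-1}(F_2),
\end{equation}
the last term being absent if $M=0$. If $p\geqslant5$ and $p\mid a_{\delta+2}(F)$,
we may take $F_1\in p\T$.
\end{lemma}

\begin{proof}
Write the summation index as $K=pJ+k$ with $0\leqslant k<p$, so that
$(-1)^K=(-1)^{J+k}$. If $k\leqslant m$, then $0\leqslant J\leqslant M$ and
$$
\binom NK=\binom{pM}{pJ}\frac{(1+pM)_m}{(1+pJ)_k\,(1+p(M-J))_{m-k}} .
$$
By Lemma~\ref{lem:1}, these indices contribute
$L_M\bigl(\rho_M^r\sum_ja_j(F)p^jx^j\bigr)$. Since $\rho_M$ is even,
\eqref{eq:sym} removes the terms with $j\not\equiv\delta\pmod2$. What is left is the
sum of the first two terms of \eqref{eq:step}, with
$$
F_1=\frac{\rho_M^r-1}{p^2}\,a_\delta(F)x^\delta
+\rho_M^r\sum_{l\geqslant1}a_{\delta+2l}(F)\,p^{2l-2}x^{\delta+2l}.
$$
This formula also gives the last assertion of the lemma.

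If $k>m$, then $0\leqslant J\leqslant M-1$ and
$$
\binom NK=\binom{p(M-1)}{pJ}
\frac{(1+p(M-1))_{p+m}}{(1+pJ)_k\,(1+p(M-1-J))_{p+m-k}} .
$$
The numerator is independent of $J$ and contains the factor $pM$. Both $k$ and
$p+m-k$ are less than $p$, so the denominator, as a polynomial in $x=M-1-2J$, is a
unit of $\T$. Finally, $N-2K=px+p+m-2k$. Lemma~\ref{lem:1} now shows that these
indices contribute $(pM)^rL_{M-1}(F_2)$ for some $F_2\in\T$.
\end{proof}

To iterate \eqref{eq:step}, put $N_i=\lfloor N/p^i\rfloor$, and let $\kappa(N)$ be
the number of $i\geqslant1$ for which $N_i$ is odd. Call a sequence
$z_0,z_1,\ldots\in\{0,1,2\}$ \emph{admissible} for $N$ if, for each $i$, we have
$p^{z_i}\mid w(N_i)$ and one of the following conditions holds:
\begin{itemize}
\item[(A)] $z_i+z_{i+1}\leqslant2$;
\item[(B)] $z_i+z_{i+1}=3$, $p\geqslant5$, $N_{i+1}$ is even, and
$p\mid w^+(N_i)$.
\end{itemize}
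Note that $z_i=0$ whenever $p\mid N_i$, and hence for all large $i$.

\begin{lemma}\label{lem:3}
Let $(z_i)$ be admissible for $N$, and put $E=\kappa(N)+\sum_iz_i$. Assume that
$r\geqslant3$, or that $r=2$ and all $z_i$ are zero. Then
\begin{equation}\label{eq:bounds}
v(\lambda(N))\geqslant E,\qquad v(L_N(F))\geqslant E-z_0\quad\text{for all }F\in\T.
\end{equation}
If moreover $z_i+z_{i+1}\leqslant1$ for all $i$, then
\begin{equation}\label{eq:prod}
\lambda(N)\equiv p^{\kappa(N)}\prod_{i\geqslant0}w(N_i)\pmod{p^{E+1}}.
\end{equation}
\end{lemma}

\begin{proof}
We use induction on $N$, for all admissible sequences at once. If $N=0$, then $E=0$
and $\lambda(0)=1$, so there is nothing to prove. Let $N\geqslant1$, and denote the
three terms of \eqref{eq:step} by $T_1,T_2,T_3$.

The sequence $(z_1,z_2,\ldots)$ is admissible for $M$, and the corresponding value of
$E$ is $E-\delta-z_0$. Hence $v(T_1)\geqslant E-z_0$ for every $F$, and
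$v(T_1)\geqslant E$ for $F=x^\eps$. Likewise
\begin{equation}\label{eq:T2}
v(T_2)\geqslant E+2-z_0-z_1\geqslant E-z_0 .
\end{equation}
For $F=x^\eps$ we obtain $v(T_2)\geqslant E$. This is immediate under (A), and under
(B) the missing factor $p$ is supplied by $F_1\in p\T$.

Next let $M\geqslant1$ and $s=v(M)$. The numbers $N_1,\ldots,N_{s+1}$ all have parity
$\delta$, and $z_1=\cdots=z_s=0$. For $i>s$ we have
$\lfloor(M-1)/p^i\rfloor=N_{i+1}$. So the sequence given by $z_i'=0$ for
$i\leqslant s$ and $z'_i=z_{i+1}$ for $i>s$ is admissible for $M-1$, and
$$
\kappa(M-1)+\sum_iz_i'\geqslant E-\delta(s+1)-z_0-z_{s+1}.
$$
Since $z_0'=0$, the induction hypothesis yields
\begin{equation}\label{eq:T3}
v(T_3)\geqslant E+(r-\delta)(s+1)-z_0-z_{s+1}.
\end{equation}
We claim that the right-hand side is at least $E$. This is clear if all $z_i$
vanish, so let $r\geqslant3$. If $s\geqslant1$, then $(r-\delta)(s+1)\geqslant4$. If
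$s=0$, then $\delta+z_0+z_1\leqslant3$ under either (A) or (B). This proves the
claim, and \eqref{eq:bounds} follows.

If $z_i+z_{i+1}\leqslant1$ for all $i$, then \eqref{eq:T2} and \eqref{eq:T3} show
that $T_2$ and $T_3$ are divisible by $p^{E+1}$. Thus
$\lambda(N)\equiv p^\delta w(N)\lambda(M)\pmod{p^{E+1}}$. As $p^{z_0}\mid w(N)$, the
congruence \eqref{eq:prod} for $N$ follows from that for $M$.
\end{proof}

From now on we take $N=2n$. By \eqref{eq:carry}, $N_i$ has parity $\eps_i$ and last
digit $m_i$. Kummer's theorem gives $\kappa(2n)=\sum\eps_i=\kappa$, and
\eqref{eq:wmodp} gives $w(N_i)\equiv w_r(\eps_{i+1},m_i)\pmod p$. So \eqref{eq:thm1}
is the case $z_i=0$ of \eqref{eq:prod}. For the second assertion of
Theorem~\ref{thm:1}, apply \eqref{eq:bounds} with $z_i=1$ if $p\mid w(N_i)$ and
$z_i=0$ otherwise. \qed

\section{Proof of Theorem \ref{thm:2}}\label{sec:2}
Let $r=3t+1$ with $t\geqslant1$. By Lemma~\ref{lem:3},
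\begin{equation}\label{eq:use}
v_p(S_r(n))\geqslant v_p\binom{2n}{n}+\sum_iz_i
\end{equation}
for every sequence $(z_i)$ admissible for $2n$. We shall choose a different sequence
for each residue class of $r$ modulo $p$.

Two facts will be used for both $p=13$ and $p=7$. First, $w_r(1,1)=-r$. Second, if
$n_i=1$ and $n_{i+1}=a$, then $\eps_{i+1}=0$, and the parameter $y$ attached to $N_i$
satisfies
$$
y=p\lfloor n/p^{i+1}\rfloor\equiv pa\pmod{p^2}.
$$

\medskip
\noindent\emph{The prime $13$.}
Call position $i$ \emph{special} if $n_i=1$ and $\eps_i=1$, that is, if it has type
$(0,3)$. There are $\gamma(n)$ special positions. No two of them are adjacent, since
a special position receives a carry but produces none. At a special position with
$n_{i+1}=a$, we use $\psi_0(0)\equiv1\pmod{13}$ and $3^r\equiv3(1+26t)\pmod{13^2}$ to
obtain
\begin{equation}\label{eq:13}
w(N_i)=2\psi_0(0)\left(3-\Bigl(\frac{3+y}{1+y}\Bigr)^r\right)
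\equiv52\bigl(r(a-1)+1\bigr)\pmod{13^2}.
\end{equation}
Start with $z_i=1$ at the special positions and $z_i=0$ elsewhere.

If $13\nmid r$, let $a$ be the digit with $r(a-1)\equiv-1\pmod{13}$. The middle
position of each occurrence of $[a,1,7]$ is special, and by \eqref{eq:13} we may
raise $z_i$ to $2$ there. If $13\mid r$, consider instead the occurrences of
$[7,1,7]$. The leftmost position of each has type $(1,1)$, so we may raise $z_i$
from $0$ to $1$ there.

In both cases (A) holds for every $i$, and $\sum z_i\geqslant\gamma(n)+\gamma'(n)$.

\medskip
\noindent\emph{The prime $7$.}
Now call position $i$ special if $n_i=1$ and $\eps_i=0$, that is, if it has type
$(0,2)$. There are $\beta^*(n)$ special positions. At a special position with
$n_{i+1}=a$, the congruence $2^r\equiv2(1+7t)\pmod{7^2}$ gives
\begin{align}
w(N_i)&=\psi_0(0)\left(2-\Bigl(\frac{2+y}{1+y}\Bigr)^r\right)\notag\\
&\equiv7(ra-2t)\equiv28\bigl(r(2a+1)-1\bigr)\pmod{7^2}.\label{eq:7}
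\end{align}
Special positions can now be adjacent, so we also need $w^+(N_i)$. Modulo $7$ we have
\begin{gather*}
\psi_0(X)=\psi_2(-X)\equiv(1+X/2)^{-r}(1+X/4)^{-r},\\
\psi_1(X)\equiv2(1-X^2/4)^{-r}.
\end{gather*}
Taking the coefficient of $X^2$ in $\psi_0-\psi_1+\psi_2$, we find
\begin{equation}\label{eq:7plus}
w^+(N_i)\equiv\frac{9r^2+5r}{16}-\frac r2=\frac{3r(3r-1)}{16}\pmod 7 .
\end{equation}
Again start with $z_i=1$ at the special positions and $z_i=0$ elsewhere.

If $7\nmid r$, let $a$ be the digit with $r(2a+1)\equiv1\pmod7$. The middle position
$i$ of each occurrence of $[a,1,0]$ is special, and by \eqref{eq:7} we may raise $z_i$
to $2$. For such an $i$ we have $z_{i-1}=0$. If $a\neq1$, then also $z_{i+1}=0$, so (A)
holds everywhere. If $a=1$, then $z_{i+1}=1$. In that case $3r\equiv1\pmod7$, and
\eqref{eq:7plus} shows that (B) holds at $i$; at all other indices (A) holds.

If $7\mid r$, raise $z_i$ from $0$ to $1$ at the leftmost position of each occurrence
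of $[4,1,0]$, which has type $(1,1)$. Then all $z_i$ are at most $1$, so (A) holds.

In every case the sequence is admissible and
$\sum z_i\geqslant\beta^*(n)+\beta'(n)$. By \eqref{eq:use}, the proof of
\eqref{eq:thm2} is complete.

\medskip
\noindent\emph{Density.}
Fix a word of length $3$ in base $p$ and an integer $k$. Cut the lowest $3h$ digits
of $n$ into $h$ blocks of length $3$. As $n$ runs through the residues modulo
$p^{3h}$, these blocks are independent and uniformly distributed. The proportion of
residues for which fewer than $k$ blocks equal the given word therefore tends to $0$
as $h\to\infty$. Hence almost all $n$ contain the word at least $k$ times. In
particular, $\beta'(n)\geqslant k$ and $\gamma'(n)\geqslant k$ for almost all $n$.

\medskip
\noindent\emph{Small values of $n$.}
Let $p=13$ and $r\equiv10\pmod{12}$. Direct calculation from \eqref{eq:wr} gives the
following residues modulo $13$:
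$$
\begin{array}{c|ccccccccccccc}
m&0&1&2&3&4&5&6&7&8&9&10&11&12\\ \hline
w_r(0,m)&1&2&5&0&1&9&10&2&5&7&6&1&1\\
-w_r(1,m)/r&&1&&9&&10&&11&&2&&11&
\end{array}
$$
For even $m$, the residue of $w_r(1,m)$ is a polynomial of degree at most one in $r$,
with the nonzero constant term $w_r(0,m)$.

Take $z_i=1$ at the special positions and $z_i=0$ elsewhere. By the table and
\eqref{eq:13}, for each $i$ the condition $v_{13}(w(N_i))=z_i$ excludes at most one
residue class of $r$ modulo $13$. It excludes none if $N_i=0$. If $2n<13^{12}$, at
most twelve classes are excluded in all. For $r$ in a remaining class,
\eqref{eq:prod} gives $v_{13}(S_r(n))=v_{13}\binom{2n}{n}+\gamma(n)$. Together with
\eqref{eq:thm2}, this shows that $v_{13}(G_1(n))=\gamma(n)$. \qed

\section{Proof of Theorem \ref{thm:3}}\label{sec:3}
(i) We first treat $p=2$. Let $s=v_2\binom{2n}{n}$, which is the number of $1$'s in
the binary expansion of $n$. By Lucas' theorem, exactly $2^s$ of the coefficients
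$\binom{2n}{K}$ are odd, and all of these have $K$ even. If $2^{s+1}\mid r$, it
follows that $S_r(n)\equiv2^s\pmod{2^{s+1}}$. Every class modulo $3$ contains
infinitely many such $r$, so $G_0(n)$, $G_1(n)$ and $G_2(n)$ are odd.

Let $p$ be odd. For $m<p$, the residue of $w_r(\delta,m)$ modulo $p$ depends only on
$r$ modulo $p(p-1)$. If $r\equiv2\pmod{p(p-1)}$, then Theorem~\ref{thm:1} gives
$$
S_r(n)\equiv S_2(n)=\binom{2n}{n}\pmod{p^{\kappa+1}},
$$
and so $v_p(S_r(n))=\kappa$. For every $p$, infinitely many such $r$ are congruent to
$2$ modulo $3$. Hence $G_2(n)=1$. If $p\equiv2\pmod3$, then $3\nmid p(p-1)$, so there
are infinitely many such $r$ in each class modulo $3$, and $p\nmid G_0(n)G_1(n)$.

Now let $p=3$. We have $w_r(\delta,0)=1$ and
$$
w_r(0,1)=2,\qquad w_r(0,2)=2-2^r,\qquad w_r(1,2)=2-2^r-3r .
$$
For even $r$ none of these is divisible by $3$. Since $w_4(1,1)=-4$,
Theorem~\ref{thm:1} shows that $3\nmid G_1(n)$.

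A position has type $(1,1)$ exactly when it produces a carry without receiving one.
No two such positions are adjacent. In a maximal block of nonzero ternary digits, a
carry begins at the rightmost $2$, if there is one, and runs through all the digits
of the block to its left. So there are $\alpha(n)$ positions of type $(1,1)$. At each
of them,
$$
w(N_i)=\psi_0'(0)-\psi_1'(0)=-\frac{r\,\psi_0(0)}{1+y}
$$
has valuation $v_3(r)$. For $3\mid r$ we apply \eqref{eq:prod} with $z_i=1$ at these
positions and $z_i=0$ elsewhere. This gives $v_3(S_r(n))\geqslant\kappa+\alpha(n)$,
with equality for $r=6$. Hence $v_3(G_0(n))=\alpha(n)$.

\medskip
(ii) Let $0<r<p$ and $R\equiv r\pmod{p-1}$, so that $R\equiv r\pmod6$. By
\eqref{eq:wr}, for $m<p$ we have, modulo $p$,
\begin{equation}\label{eq:R}
w_R(0,m)\equiv w_r(0,m),\qquad
w_R(1,m)\equiv\begin{cases}
(R/r)\,w_r(1,m),&\text{if $m$ is odd,}\\
w_r(0,m)+R\,d_m,&\text{if $m$ is even,}
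\end{cases}
\end{equation}
where $d_m$ does not depend on $R$, and $d_0=0$.

Suppose that $r\equiv j\pmod3$ is good. Then all the residues \eqref{eq:R} are nonzero
provided that $R$ avoids at most $1+(p-1)/2<p$ classes modulo $p$. Choose such an
$R>p$. Theorem~\ref{thm:1} gives $v_p(S_R(n))=\kappa$ for all $n$, so
$p\nmid G_j(n)$.

Suppose that no $r\equiv j\pmod 3$ is good. We claim that for every $R\geqslant3$ with
$R\equiv j\pmod3$, some $w_R(\delta,m)$ with $m<p$ is divisible by $p$. For even $R$
this follows from \eqref{eq:R}. For odd $R$ we have $w_R(0,p-1)\equiv0\pmod p$,
because $\binom{p-1}{k}\equiv(-1)^k\pmod p$. By Theorem~\ref{thm:1}, $p$ therefore
divides $G_j(n)$ as soon as $n$ has positions of every type.

The type $(\delta,m)$ is produced by the digit $\lfloor(p\delta+m)/2\rfloor$, followed
by $0$ if $p\delta+m$ is even and by $p-1$ if it is odd. By the density argument of
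Section~\ref{sec:2}, almost all $n$ contain all these words.

\medskip
(iii) By (i) we may assume that $p\equiv1\pmod3$, and then by (ii) the exponent
$r=p-1$ is not good. For this exponent, $w_r(0,m)$ is congruent to $1$ for even $m$
and to $m+1$ for odd $m$. Neither residue is zero when $m<p$. For odd $m<p$,
$$
w_r(1,m)\equiv-\sum_{k=0}^m(-1)^kH_k=1+\frac13+\cdots+\frac1m\pmod p ,
$$
so one of these sums must vanish modulo $p$. For the primes $p\equiv1\pmod3$ below
$61$, their residues for $m=1,3,\ldots,p-2$ are as follows:
{\small
$$
\begin{array}{r|l}
p&\\ \hline
7&1,6,2\\
13&1,10,5,7,10,3\\
19&1,14,18,10,8,15,18,13,3\\
31&1,22,16,25,1,18,30,28,8,26,29,25,30,22,6\\
37&1,26,4,20,16,6,26,31,18,20,13,5,8,19,5,11,20,1\\
43&1,30,13,7,31,35,2,25,20,11,9,24,12,20,23,5,35,8,15,4,25
\end{array}
$$
}%
None of them is zero, and so $p\geqslant61$. \qed

\section{Discussion}\label{sec:disc}
By Theorem~\ref{thm:3}, the first formula in \eqref{eq:gjz} is either true for all $n$
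or false for almost all $n$. It is equivalent to the following statement.

\begin{conjecture}\label{conj:1}
For every prime $p\equiv1\pmod3$, some multiple of $6$ is good for $p$.
\end{conjecture}

The exponent $p-1$ does not always serve, since
$1+\frac13+\cdots+\frac1{37}\equiv0\pmod{61}$. If the roughly $3p/2$ sums attached to
an exponent behaved like independent random residues, that exponent would be good
with probability about $e^{-3/2}$. As there are $(p-1)/6$ exponents to choose from,
exceptions to Conjecture~\ref{conj:1} should be very unlikely for large $p$. We have
no proof of this. Nor do we know whether a prime other than $7$ and $13$ divides some
$G_1(n)$.

Finally, \eqref{eq:13} controls the special factors only modulo $13^2$. If their
quotients by $13$ are equidistributed in $\Z_{13}$, each special position should
contribute $1+\frac1{13}+\frac1{13^2}+\cdots$ to the valuation on average. This
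heuristic suggests a replacement for the $13$-adic part of \eqref{eq:gjz}.

\begin{conjecture}
The ratio $v_{13}(G_1(n))/\gamma(n)$ tends to $13/12$ as $n\to\infty$ through a set of
density one.
\end{conjecture}

\end{document}
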